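# Collisional Dynamics of Soliton Trains and Frozen Polarization Patterns in a Cross Coupled Nonlinear Schrödinger Equation with Constant Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy exchange in the integrable two-component nonlinear Schrödinger equation (NLSE) with cross coupling and a constant background term, for collisions of arbitrarily many solitons. We prove that long soliton trains pass through one another while their polarizations do not. If neighbouring trains are not orthogonally polarized, the polarization, read from left to right against accumulated mass, is the same before and after the collision. The integrated error is $O(\sqrt M)$, where $M$ is the total mass. For two trains whose masses differ by a fixed fraction of $M$, the lighter one takes the polarization of the heavier one with an error bounded independently of the number of solitons. For nearly equal masses the error is of exact order $\sqrt M$, and its constant follows from the Landau–Zener formula. A related inequality holds at every time for arbitrary localized solutions, including a long condensate. These laws determine the fringes produced by the cross coupling.

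## 1. Introduction

Solitons of a two-component NLSE carry a polarization, and a collision can change it. For the Manakov system [2], the resulting transfer of energy between the components is known in closed form for two solitons [2, 3]. Vinayagam, Aravindha Krishnan, Kamaleshwaran and Radha [1] added a cross coupling and a constant background term. From explicit solutions of first and second order they displayed inelastic collisions and interference fringes.

An $N$-soliton collision factorizes into pair collisions governed by a Yang–Baxter map [4–6]. Recent work treats multi-solitons with radiation [7], adiabatic trains [8], breathers and long-time behaviour on a condensate [9, 10], and the dispersionless defocusing system [11]. Factorization expresses the outcome as a composition of $N(N-1)/2$ nonlinear maps. To our knowledge, no law for this composition as $N\to\infty$ has been proved.

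In this paper we obtain such a law, with the sharp order of its error. Theorem 1 bounds the change of the polarization profile of any localized solution. Theorem 2 treats any number of soliton trains with arbitrary bounded amplitudes and velocities. Theorem 3 shows that two trains of nearly equal masses $M_1,M_2$ exchange their total Stokes vectors according to

$$|\mathbf s_2^{\rm out}-\mathbf s_1^{\rm in}|^2=(M_1-M_2)^2+\frac4\pi\,M\,\Delta v\,\log\sec\theta+o(M).$$

Here $\Delta v$ is the relative velocity and $\cos\theta$ is the overlap of the incoming polarizations.

Several earlier ideas are related. Polarization attraction between beams is known in fibre optics [12], and a flavour swap has been found in models of colliding neutrino beams [13]. Our comparison inequality is a quantitative relative of the Brodskii–Kisilevskii uniqueness of divisors of matrix functions [14]. The linear system behind Theorem 3 also describes self-similar vortex filaments and magnetic domain walls [15, 16]. We use none of these results in the proofs.

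The paper is organized as follows. Section 2 reduces the model and defines the polarization profile. Section 3 derives the comparison inequality from the Lax pair. Section 4 applies it to soliton trains, the condensate and the cross coupling. Section 5 concludes.

## 2. Model equation and similarity transformation

With $q=(q_1,q_2)^T$ and the Pauli matrices $\sigma_i$, the model of [1] is

$$iq_t+\tfrac12q_{xx}+(|q|^2-A^2)q+\Omega\sigma_1q=0. \tag{1}$$

The substitution

$$q=e^{-iA^2t}e^{i\Omega t\sigma_1}\psi \tag{2}$$

gives the Manakov system

$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0. \tag{3}$$

Up to the sign convention for $\Omega$, the rotation is the one used in [1]; see also [17]. The constant $A$ contributes only a phase, so a physical condensate must enter through the initial data.

We consider nonzero solutions that are Schwartz functions of $x$. Define

$$R(x,t)=\int_{-\infty}^x\psi\psi^\dagger\,dx',\qquad m(x,t)=\operatorname{tr}R(x,t),\qquad M=\|\psi\|_2^2 .$$

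The matrix $R$ is constant on any interval where $m$ is constant. Hence there is a function $F_t$ on $[0,M]$ with

$$R(x,t)=F_t(m(x,t)).$$

We call $F_t$ the **polarization profile**. It is 1-Lipschitz, and its derivative is the projector onto the local polarization. Throughout, $\|\cdot\|$ is the operator norm of a matrix. The Stokes vector of a Hermitian matrix $R$ is $\mathbf s(R)=(\operatorname{tr}R\sigma_i)_{i=1}^3$, and its length is the gap between the eigenvalues of $R$.

## 3. Lax pair and transmission matrix

### 3.1 Lax pair

Equation (3) is the compatibility condition of $\Phi_x=\mathbf U\Phi$ and $\Phi_t=\mathbf V\Phi$, where

$$\mathbf U=\begin{pmatrix}0&-\psi\\ \psi^\dagger&ik\end{pmatrix},\qquad 
\mathbf V=\frac i2\begin{pmatrix}\psi\psi^\dagger&ik\psi-\psi_x\\-ik\psi^\dagger-\psi_x^\dagger&k^2-|\psi|^2\end{pmatrix}.$$

For $\operatorname{Im}k>0$, the norm of every solution of the $x$-equation is nonincreasing in $x$. Let $\Phi=\binom fg$ be the $3\times2$ Jost solution with $f\to I$ and $g\to0$ as $x\to-\infty$. It is analytic in $k$, and $\|\Phi\|\le1$.

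The **transmission matrix** is $T(k)=\lim_{x\to+\infty}f$. We need three standard facts about it.

First, $T$ is independent of $t$. Indeed, $\Phi_t-\mathbf V\Phi$ solves the $x$-equation and vanishes at $-\infty$, so it is zero. The top block of $\mathbf V\Phi$ vanishes at $+\infty$.

Second, for each $x$ we have $T=\Psi\Phi(x)$ with $\|\Psi\|\le1$. Here $\Psi$ propagates from $x$ to $+\infty$ and keeps the first two components.

Third, at $k=iy$ we have $g=\int_{-\infty}^xe^{-y(x-x')}\psi^\dagger f\,dx'$ and $f_x=-\psi g$. As $y\to\infty$, these give first $f\to I$ uniformly and then $yg\to\psi^\dagger$ boundedly. Therefore

$$f(iy)=I-R/y+o(1/y). \tag{4}$$

### 3.2 Comparison of two factors

The Green function of the upper half-plane is $\Gamma(k,\zeta)=\log|(k-\bar\zeta)/(k-\zeta)|$. From $|k-\bar\zeta|^2-|k-\zeta|^2=4\operatorname{Im}k\operatorname{Im}\zeta$ and $\log(1+x)\le x$ we get

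$$\frac{2\operatorname{Im}k\operatorname{Im}\zeta}{(|k|+|\zeta|)^2}\le\Gamma(k,\zeta)\le\frac{2\operatorname{Im}k\operatorname{Im}\zeta}{(|k|-|\zeta|)^2}. \tag{5}$$

We use the average from Carleman's formula,

$$\langle S\rangle_r=\frac{2r}\pi\int_0^\pi S(re^{i\phi})\sin\phi\,d\phi .$$

**Lemma 1.** *If $S\ge0$ is superharmonic in the upper half-plane, then for all $r,y>0$,*

$$\langle S\rangle_r\le\frac{(y+r)^2}{y}\,S(iy). \tag{6}$$

*Proof.* Expanding the logarithm in a Fourier series gives

$$\langle\Gamma(\cdot,\zeta)\rangle_r=2\operatorname{Im}\zeta\,\min(1,r^2/|\zeta|^2).$$

Since $(y+|\zeta|)\min(1,r/|\zeta|)\le y+r$, the lower bound in (5) proves (6) for $S=\Gamma(\cdot,\zeta)$. Integration in $\zeta$ proves it for Green potentials. Every nonnegative superharmonic function is an increasing limit of such potentials. ∎

Let $\Phi(k)$ be an analytic contraction of size $3\times2$ or $2\times2$ in the upper half-plane, with top $2\times 2$ block $f$. Let $d(k)=\det(\Phi^\dagger\Phi)^{1/2}$ be the area spanned by its columns. We call $\Phi$ an **$(r,c)$-factor of $T$** if the following conditions hold:

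1. For each $k$, $T(k)=\Psi\Phi(k)$ for some contraction $\Psi$.
2. Expansion (4) holds with a Hermitian matrix $R$. We write $m=\operatorname{tr}R$.
3. For $k=re^{i\phi}$ and $0<\phi<\pi$,
$$\log d(k)\le-\frac{m\sin\phi}r+\frac c{\sin\phi}. \tag{7}$$

**Proposition 1.** *Any two $(r,c)$-factors $\Phi,\tilde\Phi$ of $T$ satisfy*

$$\|R-\tilde R\|\le|m-\tilde m|+r\Big(2c+1+4\log\frac1{\|T(ir)\|}\Big). \tag{8}$$

*Proof.* Fix $k$ with $T(k)\neq0$. Let $\mathbf u_1,\mathbf u_2$ be orthonormal right singular vectors of $T$, with $|T\mathbf u_1|=\|T\|$.

The row vector $(T\mathbf u_1)^\dagger\Psi/\|T\|$ has norm at most one. It annihilates $\Phi\mathbf u_2$ and takes the value $\|T\|$ on $\Phi\mathbf u_1$. So $\Phi\mathbf u_1$ lies at distance at least $\|T\|$ from the span of $\Phi\mathbf u_2$. Area is base times height, and hence

$$|\Phi\mathbf u_2|\le d/\|T\|,\qquad|\tilde\Phi\mathbf u_2|\le\tilde d/\|T\| .$$

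The adjugate is $\operatorname{adj}f=Jf^TJ^{-1}$ with $J=i\sigma_2$. Up to a phase, $J=\mathbf u_1\mathbf u_2^T-\mathbf u_2\mathbf u_1^T$. It follows that

$$\|\tilde f\operatorname{adj}f\|=\|\tilde f\mathbf u_1(f\mathbf u_2)^T-\tilde f\mathbf u_2(f\mathbf u_1)^T\|\le\frac{d+\tilde d}{\|T\|}. \tag{9}$$

For a fixed unit vector $e$, put $S=-\log|e^\dagger\tilde f(\operatorname{adj}f)e|$. This function is nonnegative and superharmonic. Since $\operatorname{adj}R=mI-R$, expansion (4) gives

$$yS(iy)\to m+e^\dagger(\tilde R-R)e\qquad(y\to\infty).$$

By Lemma 1, this limit is at least $\langle S\rangle_r$. By (7) and (9),

$$\langle S\rangle_r\ge\min(m,\tilde m)-2cr-\frac{4\log2}\pi r-\langle-\log\|T\|\rangle_r .$$

The function $-\log\|T\|$ is also nonnegative and superharmonic. Lemma 1 with $y=r$ bounds its average by $-4r\log\|T(ir)\|$. As $4\log2<\pi$, the number $e^\dagger(R-\tilde R)e$ is at most the right side of (8). Exchanging the two factors completes the proof. ∎

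### 3.3 Polarization profile of an arbitrary pulse

Define

$$\Lambda(t)=\max\Big\{2\big(\|\psi\|_2\|\psi_x\|_2\big)^{1/2},\ \big(\|\psi_x\|_2^2+\|\psi\|_4^4\big)^{1/3}\Big\}.$$

For a wave of mass $M$ with amplitudes and wave numbers of order one, $\Lambda=O(\sqrt M)$.

**Lemma 2.** *If $r\ge\Lambda(t)$, the Jost solution at any point $(x,t)$ is an $(r,12)$-factor of $T$.*

*Proof.* Only (7) remains to be shown. Let $w=(w_\perp,w_3)$ be the cross product of the columns of $\Phi$. Then $d=|w|$, $w\to(0,1)$ at $-\infty$, and $w_x=(ik-\mathbf U^T)w$. Explicitly,

$$\partial_xw_\perp=ikw_\perp-\bar\psi w_3,\qquad\partial_xw_3=\psi^Tw_\perp .$$

Let $k=re^{i\phi}$ and $z=-1/k$, so that $\operatorname{Im}z=\sin\phi/r$. Set

$$\xi=w_\perp-iz\bar\psi w_3,\qquad\eta=w_3-iz\psi^T\xi,\qquad E=-iz\bar\psi_x+z^2|\psi|^2\bar\psi .$$

Differentiation gives

$$\xi_x=(ik-iz\bar\psi\psi^T)\xi+Ew_3,$$

$$\eta_x=iz|\psi|^2\eta-(iz\psi_x^T+2z^2|\psi|^2\psi^T)\xi-iz\psi^TE\,w_3 .$$

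Put $\varepsilon=|\psi_x|/r+|\psi|^3/r^2$ and $Z=|\xi|^2+|\eta|^2$. We have $|E|\le\varepsilon$ and $|w_3|\le|\eta|+|\psi||\xi|/r$. Also $|\psi|\le r/2$, because $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi_x\|_2$. In particular $2|\psi|^2\operatorname{Im}z\le\frac12\operatorname{Im}k$. Therefore

$$\tfrac12Z_x\le-|\psi|^2\operatorname{Im}z\,Z-\tfrac12\operatorname{Im}k\,|\xi|^2+3\varepsilon|\xi||\eta|+\frac{5\varepsilon|\psi|}{4r}Z .$$

Maximizing the two middle terms over $|\xi|$ yields

$$\tfrac12(\log Z)_x\le-|\psi|^2\operatorname{Im}z+\frac{9\varepsilon^2}{2r\sin\phi}+\frac{5\varepsilon|\psi|}{4r}.$$

The assumption on $r$ gives $\int\varepsilon^2\,dx\le2r$ and $\int\varepsilon|\psi|\,dx\le5r/4$. The passage from $(\xi,\eta)$ back to $w$ consists of two shears of norm at most $3/2$, so $|w|\le\frac94\sqrt Z$. Integrating from $-\infty$, where $Z=1$, we find

$$\log d\le-\frac{m\sin\phi}r+\frac9{\sin\phi}+\frac{25}{16}+\log\frac94 .$$

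This implies (7) with $c=12$. ∎

**Theorem 1.** *For all times $t,t'$ and all $r\ge\max(\Lambda(t),\Lambda(t'))$,*

$$\sup_m\|F_t(m)-F_{t'}(m)\|\le r\Big(25+4\log\frac1{\|T(ir)\|}\Big). \tag{10}$$

*Suppose further that $\psi(x,0)=u(x)p(x)$, where $u$ is scalar and $p$ is a smooth unit vector, constant near each infinity. Let $\ell=\int|p_x-(p^\dagger p_x)p|\,dx$ be the length of the polarization path. If $\ell<\pi/2$, then for all $t$,*

$$\sup_m\|F_t(m)-F_0(m)\|\le(25+4\log\sec\ell)\max(\Lambda(0),\Lambda(t)). \tag{11}$$

*Proof.* For (10), choose points $x,x'$ with $m(x,t)=m(x',t')=m$. Since $T$ is conserved, Lemma 2 and Proposition 1 apply to the two Jost solutions.

For (11), choose a unit vector $n(x)\perp p(x)$ with $n^\dagger n_x=0$. Then $n_x$ is parallel to $p$, and $\int|n_x|\,dx=\ell$. At $t=0$ put $\tau=n^\dagger f\,n(-\infty)$. Because $n^\dagger\psi=0$,

$$|\tau_x|=|n_x^\dagger f\,n(-\infty)|\le|n_x|\sqrt{1-|\tau|^2}.$$

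Since $\tau(-\infty)=1$, we obtain $\arccos|\tau|\le\ell$. Thus $\|T(k)\|\ge\cos\ell$ for every $k$, and (11) follows from (10). ∎

## 4. Collisional dynamics and pattern formation

### 4.1 Collision of any number of trains

We use the following form of the factorization theorem [6, Sec. 2]; see also [4, 5]. Choose amplitudes $a_j>0$, velocities $v_1>\dots>v_N$ and unit vectors $p_j^-$. There is an $N$-soliton solution of (3) which, as $t\to\pm\infty$, splits into the solitons

$$a_j\operatorname{sech}\!\big(a_j(x-v_jt-x_j^\pm)\big)\,e^{i(v_jx+(a_j^2-v_j^2)t/2)}\,p_j^\pm .$$

Soliton $j$ has mass $\mu_j=2a_j$. Put

$$\zeta_j=-v_j+ia_j,\qquad b_j=\frac{k-\zeta_j}{k-\bar\zeta_j},\qquad P_j^\pm=p_j^\pm p_j^{\pm\dagger},\qquad B_j^\pm=I+(b_j-1)P_j^\pm .$$

Then the incoming and outgoing polarizations are related by

$$T=B_N^-\cdots B_1^-=B_1^+\cdots B_N^+. \tag{12}$$

The asymptotic profiles $F^\pm$ are piecewise linear, with slope $P_j^\pm$ on an interval of length $\mu_j$. The intervals occur in the order $1,\dots,N$ for $F^-$ and in the reverse order for $F^+$. We assume only that $|\zeta_j|\le\rho$ for all $j$.

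Divide the solitons into $K$ consecutive **trains**. Train $l$ has mass $M_l$, and all its solitons arrive with the same polarization $p_l$. Write $P_l=p_lp_l^\dagger$, and let $n_l\perp p_l$ be a unit vector. Let $D_l$ be the product of the $b_j$ in train $l$.

**Theorem 2.** *Let $\delta=\prod_{l<K}|p_l^\dagger p_{l+1}|>0$, and suppose that $M_l\ge4\sqrt{\rho M}\log(2K/\delta)$ for every $l$. Then*

$$\sup_m\|F^+(m)-F^-(m)\|\le\sqrt{\rho M}\,\Big(9+4\log\frac2\delta\Big). \tag{13}$$

*Proof.* Put $r=\sqrt{\rho M}$. The hypothesis gives $M>r$, and hence $r>\rho$.

Consider a partial product $B_j^-\cdots B_1^-$ or $B_j^+\cdots B_N^+$, of mass $m$. It satisfies (4) with $R=F^-(m)$ or $R=F^+(m)$, respectively. Its area $d$ is the product of the corresponding $|b_i|$. For $|k|=r$, inequality (5) gives

$$-\log d\ge\frac{mr\sin\phi}{(r+\rho)^2}\ge\frac{m\sin\phi}r-\frac{2\rho M}{r^2}=\frac{m\sin\phi}r-2 .$$

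By (12), each partial product is therefore an $(r,2)$-factor of $T$.

Next, $T$ is the ordered product of the contractions $I-P_l+D_lP_l$. The ordered product of the $I-P_l$ has norm $\delta$. By (5),

$$|D_l(ir)|\le e^{-M_l/(4r)}\le\frac\delta{2K}.$$

Telescoping the difference of the two products gives $\|T(ir)\|\ge\delta/2$.

Every $m\in[0,M]$ lies within $\rho$ of a break point of $F^-$, and within $\rho$ of one of $F^+$. Apply Proposition 1 at these two points. The term $|m-\tilde m|$ and the two Lipschitz corrections total at most $4\rho\le4r$. This gives (13). ∎

The solitons reverse their order, but the polarizations keep theirs. To see this soliton by soliton, let $[m',m'']$ be the mass interval that train $l$ occupied before the collision. Then

$$n_l^\dagger\big(F^+(m'')-F^+(m')\big)n_l=O(\sqrt M).$$

The left side is the sum of $|n_l^\dagger p_j^+|^2$, weighted by the mass that outgoing soliton $j$ has in this interval. So, for fixed $\rho$, $K$ and $\delta$, all but a vanishing fraction of that mass leaves with polarization close to $p_l$.

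The condition $\delta>0$ cannot be dropped. Two orthogonal trains have commuting factors in (12), and each keeps its own polarization.

### 4.2 Sharp exchange law for two trains

Let $K=2$ and $|p_1^\dagger p_2|=\cos\theta>0$. Train 1 is the faster one. Let $R_l^\pm=\sum\mu_jP_j^\pm$, summed over train $l$, so that $R_l^-=M_lP_l$. Let $\bar v_l$ be the mass-weighted mean velocity of train $l$.

**Theorem 3.**

*(a) If $M_1>M_2$, then*

$$\|R_2^+-M_2P_1\|\le\frac{4\rho M}{|M_1-M_2|\cos\theta}. \tag{14}$$

*If $M_2>M_1$, the same bound holds for $\|R_1^+-M_1P_2\|$.*

*(b) Fix $\rho,p_1,p_2$. Along any sequence of collisions with $M\to\infty$, $M_1-M_2=O(\sqrt M)$ and $\bar v_1-\bar v_2\to\Delta v>0$,*

$$|\mathbf s(R_2^+)-\mathbf s(R_1^-)|^2=(M_1-M_2)^2+\frac4\pi M\Delta v\log\sec\theta+o(M). \tag{15}$$

*Proof.* Group the factors in (12) by trains, so that $\Theta_2^-\Theta_1^-=\Theta_1^+\Theta_2^+$. Here $\Theta_l^-=I-P_l+D_lP_l$ and $\det\Theta_l^\pm=D_l$. In the variable $z=-1/k$, these matrices are analytic and invertible for $|z|<1/\rho$, and $\Theta_l^\pm=I+izR_l^\pm+O(z^2)$. Define

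$$W=\Theta_2^+(\Theta_1^-)^{-1}=(\Theta_1^+)^{-1}\Theta_2^-,\qquad h=\det W=D_2/D_1 .$$

The matrix $W$ is unitary for real $z$.

For $\operatorname{Im}z\ge0$, each $\Theta$ satisfies $\|\Theta\|\le1$ and $\|\Theta^{-1}\|\le1/|\det\Theta|$. For $\operatorname{Im}z\le0$, each satisfies $\|\Theta^{-1}\|\le1$ and $\|\Theta\|\le|\det\Theta|$. Applying the first expression for $W$ to $n_1,p_1$ and the second to $n_2,p_2$ gives

$$\begin{aligned}|Wn_1|&\le1,& |Wp_2|&\le|h|&&(\operatorname{Im}z\ge0),\\ |Wn_2|&\le1,& |Wp_1|&\le|h|&&(\operatorname{Im}z\le0).\end{aligned} \tag{16}$$

Both pairs of vectors have determinant of modulus $\cos\theta$. By Cramer's rule, throughout $|z|<1/\rho$,

$$\|W\|\le(1+|h|)/\cos\theta. \tag{17}$$

*Proof of (a).* Put $r_0=2\rho M/|M_1-M_2|$. Suppose $M_1>M_2$. For $|k|\ge r_0$ we have $M_1(|k|-\rho)^2\ge M_2(|k|+\rho)^2$. By (5), $|h|\ge1$ on the upper half of the disc $|z|\le1/r_0$.

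By (16) and (17), the analytic function

$$Wp_1/h=\Theta_2^+p_1/D_2=p_1+iz(R_2^+-M_2P_1)p_1+O(z^2)$$

is bounded by $2/\cos\theta$ on the whole disc. Cauchy's estimate gives $|(R_2^+-M_2P_1)p_1|\le2r_0/\cos\theta$. A traceless Hermitian $2\times2$ matrix multiplies the length of every vector by its norm, so (14) follows.

If $M_2>M_1$, then $|h|\le1$ on the upper half-disc. The same argument applies to

$$Wn_2=n_2-iz(R_1^+-M_1P_2)n_2+O(z^2).$$

*Proof of (b). Step 1: the scaling limit.* Put $\Pi=M\Delta v/2$ and $z=\kappa/\sqrt\Pi$. It suffices to show that every subsequence has a further subsequence on which (15) holds. We may therefore assume $(M_2-M_1)/\sqrt\Pi\to\alpha$.

Near $z=0$,

$$\log b_j=i\mu_jz+i\mu_jv_jz^2+O(\mu_j\rho^2|z|^3).$$

Also $M_1\bar v_1-M_2\bar v_2=\Pi(1+o(1))$. Hence $h\to e^{i(\alpha\kappa-\kappa^2)}$ locally uniformly in $\kappa$.

By (17) and Montel's theorem, $W$ converges locally uniformly along a subsequence. We keep the names $W$ and $h$ for the limits. The limit $W$ is entire and unitary on the real axis. It satisfies (16), (17), $\det W=h$ and $W(0)=I$. For $H=-iW'W^{-1}$ we have

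$$H(0)=\lim\,(R_2^+-R_1^-)/\sqrt\Pi. \tag{18}$$

*Step 2: $H$ is linear in $\kappa$.* Let $Y$ be the matrix with columns $Wp_2/h$ and $Wn_1$. It is entire, with $|\det Y|=\cos\theta$. By (16), both $Y$ and $Y^{-1}$ are bounded for $\operatorname{Im}\kappa\ge0$.

In the strip $-(1+|\operatorname{Re}\kappa|)^{-1}\le\operatorname{Im}\kappa\le0$, the functions $h^{\pm1}$ are bounded. By (17), $Y$ is bounded there too. Cauchy's estimate now gives $Y'=O(1+|\kappa|)$ in the closed upper half-plane. It also gives $Y'(iy)=O(1/y)$ as $y\to\infty$.

Differentiating $W\,[p_2,n_1]=Y\operatorname{diag}(h,1)$ yields

$$H=(\alpha-2\kappa)Q(\kappa)-iY'Y^{-1},\qquad Q=Y\operatorname{diag}(1,0)Y^{-1}. \tag{19}$$

Thus $H=O(1+|\kappa|)$ in the upper half-plane. Since $H$ is Hermitian on the real axis, $H(\bar\kappa)=H(\kappa)^\dagger$, and the bound holds everywhere. By Liouville's theorem,

$$H=H(0)-2\kappa Q_\infty$$

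with Hermitian coefficients. By (19), $Q_\infty=\lim Q(iy)$, so $Q_\infty$ is an orthogonal projector of rank one.

Choose an orthonormal basis $e_1,e_2$ in which $Q_\infty=\operatorname{diag}(1,0)$. Since $\det Q=0$, formula (19) shows that $\det H(iy)$ is bounded. This forces $H(0)_{22}=0$. Moreover $\operatorname{tr}H=\alpha-2\kappa$. After adjusting the phase of $e_2$,

$$W'=i\begin{pmatrix}\alpha-2\kappa&\gamma\\ \gamma&0\end{pmatrix}W,\qquad\gamma\ge0. \tag{20}$$

*Step 3: the value of $\gamma$.* Consider the two closed sectors $0\le\arg\kappa\le\pi/4$ and $3\pi/4\le\arg\kappa\le\pi$. By the standard theory of irregular singular points [18, Ch. IV], in each of them (20) has a basis of vector solutions with behaviour

$$h\,\kappa^{-i\gamma^2/2}(e_1+o(1)),\qquad\kappa^{i\gamma^2/2}(e_2+o(1)).$$

On the ray $\arg\kappa=\pi/4$ we have $|h|\to\infty$, while $Wn_1$ is bounded. So $Wn_1$ is a multiple of the second solution, and

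$$e_1^\dagger Wn_1\to0\qquad(\kappa\to+\infty).$$

On the ray $\arg\kappa=3\pi/4$ we have $|Wp_2|\le|h|\to0$. So $Wp_2$ is a multiple of the first solution, and

$$e_2^\dagger Wp_2\to0\qquad(\kappa\to-\infty).$$

The Landau–Zener formula [19] applies to a unit vector solution of (20) on the real axis whose second component vanishes at $-\infty$. It states that the squared modulus of this component tends to $1-e^{-\pi\gamma^2}$ at $+\infty$.

For the solution $Wp_2$, the first limit above and unitarity identify this value as

$$|(Wn_1)^\dagger Wp_2|^2=|n_1^\dagger p_2|^2=\sin^2\theta .$$

Hence $\gamma^2=\frac2\pi\log\sec\theta$. The squared eigenvalue gap of $H(0)$ is $\alpha^2+4\gamma^2$, so (18) gives (15). ∎

When $M_1=M_2$, formula (15) becomes

$$\|F^+(M/2)-F^-(M/2)\|^2=\frac{M\Delta v}\pi\log\sec\theta+o(M).$$

For $0<\theta<\pi/2$, the order $\sqrt M$ in Theorem 2 is therefore optimal. Its coefficient does not depend on how amplitudes and velocities are distributed within the trains.

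### 4.3 Impact of the condensate and the cross coupling

**A long condensate.** Take $\psi(x,0)=u(x)p(x)$, where $u=A\ne0$ on an interval of length $L$ and falls to zero through smooth edges of fixed shape. Let $p$ be a polarization wall of fixed shape, placed anywhere, with $\ell<\pi/2$. The conserved quantities $M$ and $\|\psi_x\|_2^2-\|\psi\|_4^4$ are then $O(L)$.

Put $\mathcal A(t)=1+\|q(t)\|_\infty$. Since $\|\psi\|_4^4\le M\mathcal A^2$, conservation gives $\|\psi_x\|_2^2=O(L\mathcal A^2)$. Hence $\Lambda(t)=O(\sqrt{L\mathcal A})$ whenever $\mathcal A\le L$. By (11), with a constant independent of $t$ and $L$,

$$\sup_m\|F_t(m)-F_0(m)\|\le C\sqrt{L\,\mathcal A(t)}. \tag{21}$$

For $\mathcal A>L$ this bound is trivial, because the left side is at most $M$.

Modulational instability may break the condensate into solitons, breathers and radiation. By (21), the two polarization domains nevertheless remain separated in the mass coordinate, up to $o(L)$, at every time when the peak amplitude is $o(L)$.

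**Fringes.** Take the part of the field between the mass coordinates $m'$ and $m''$. By (2), its mass in the first component is

$$\int|q_1|^2dx=\Big[e^{i\Omega t\sigma_1}\big(F_t(m'')-F_t(m')\big)e^{-i\Omega t\sigma_1}\Big]_{11}.$$

For a pure polarization $p$, with $s_i=p^\dagger\sigma_ip$, this equals $(m''-m')\,\Xi_p(t)$, where

$$\Xi_p(t)=\tfrac12\big(1+s_3\cos2\Omega t-s_2\sin2\Omega t\big).$$

Consequently the contrast and phase of the fringes remain attached to the mass coordinate, with at most twice the errors in (13) and (21).

For example, let two trains have $M_1>M_2$. Before the collision, the lighter train carries mass $M_2\Xi_{p_2}(t)$ in the first component. Afterwards it carries $M_2\Xi_{p_1}(t)$, with the error (14). It leaves with the fringes of the other train.

## 5. Conclusion

We have extended the inelastic two-soliton collision of [1] to an asymptotic law for trains of arbitrary length. For non-orthogonal trains, the polarization profile in the mass coordinate survives the collision up to $O(\sqrt M)$, and this order is sharp. For two trains, the error is bounded when the masses differ by a fixed fraction of $M$. Near balance it obeys the explicit law (15). The cross coupling turns these statements into predictions for the fringes in each component.

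The laws for soliton trains involve only the incoming data. The finite-time bounds (10), (11) and (21) also involve the size of the solution at the time of observation, and we do not claim an $O(\sqrt M)$ bound during extreme focusing events. We have treated condensates of arbitrary finite length, but not those of infinite extent.
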